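\documentclass{amsart}
\usepackage{amssymb}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[Equivalence of ensembles without limit theorems]{Equivalence of ensembles for vehicle-sharing models without limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fricker and Tibi have established the equivalence of canonical and grand canonical ensembles for large closed Jackson networks, with or without capacity constraints, by means of a Local Limit Theorem. A short elementary proof of their result is given. It uses no Fourier transform and no Gaussian approximation, and treats all types of nodes at once. The main step is to sum the inequality that defines log-concavity, which places a ratio of point probabilities between two ratios of $1$-Lipschitz functions. An explicit error bound is obtained for every finite network, and is applied to the failure rate of a bike-sharing system.
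\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

In a bike-sharing system, a fixed fleet circulates among stations of limited size. Service fails when a user finds a station empty, or when a rider finds one full. Such a system can be described as a closed Jackson network, with single server nodes for the stations and infinite server nodes for the routes (\cite{FL}, \cite{GX}). Its stationary state is that of independent variables conditioned on their sum. For a large network, one wishes to drop the conditioning, after which the probabilities of failure are explicit. The statement that this can be done is called the equivalence of ensembles.

\smallskip
Fricker and Tibi proved this equivalence for inhomogeneous networks, with either infinite or finite station capacities \cite[Theorems 4.1 and 4.2]{FT}. The aim of this paper is to give a simpler proof of both statements, under the same assumptions.

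\smallskip
The problem is to show that a certain ratio of two point probabilities tends to $1$. In the classical method (\cite{Kh}, \cite{DT}, and \cite{FL} for networks), the numerator and the denominator are evaluated separately by a Local Limit Theorem. In \cite{FT}, this involves a Central Limit Theorem for triangular arrays, third moment bounds, Fourier inversion, and a domination of the characteristic function for each of the Poisson, geometric and truncated geometric families.

These three families are log-concave, a property long used for closed networks, for instance by Shanthikumar and Yao \cite{SY} in their study of the throughput. It is known to offer shortcuts. By a theorem of Bender \cite{Be}, it turns a central limit theorem into a local one; the former must still be established. Cator and Ferrari \cite{CF} avoid Gaussian approximation altogether. They derive a Gibbs conditioning principle for log-concave variables from Efron's monotonicity theorem, a stochastic ordering of tilted conditioned measures and Chernoff bounds. Their theorem gives weak convergence, for a fixed sequence of distributions. The results of \cite{FT} concern triangular arrays, and the relative error on probabilities that may tend to zero.

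\smallskip
Here the ratio is bounded directly. The numerator is one value of a log-concave mass function, and the denominator is an average of nearby values of the same function. So it is enough to know that this function is nearly flat around its mean. Flatness is a known phenomenon: the closest statement we have found is that of Kurauskas \cite[Lemma 2.8]{Ku}, who proves it around the mode and uses it to compare concentration functions. Our contribution is to express it by the inequality of Lemma \ref{flat}, and to observe that this inequality yields the equivalence of ensembles. It takes a few lines to prove. Being linear in the displacement and valid on all of $\Z$, it can be averaged with no truncation or tail estimate. The only auxiliary result is that convolution preserves log-concavity.

\smallskip
Section \ref{sec2} contains the ratio estimate, which replaces Section 2 and the Appendix of \cite{FT}. Section \ref{sec3} recalls the networks and their product form. The two theorems of Fricker and Tibi are deduced in Section \ref{sec4}, and Section \ref{sec5} illustrates the error bound on bike-sharing systems. The classical proof of the convolution property is recalled in the Appendix, so that the paper is self-contained.

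\section{A ratio estimate}\label{sec2}

A function $f:\Z\to[0,+\infty[$ is \emph{log-concave} if
\begin{equation}\label{LC}
f(k)\,f(l+h)\le f(k+h)\,f(l)\qquad\text{for all integers } k\le l \text{ and } h\ge0 .
\end{equation}
Equivalently, its support is an interval, on which $f(k+1)/f(k)$ is nonincreasing. A $\Z$-valued random variable is called log-concave if its mass function is. Its tails then decay at least geometrically, so all its moments are finite. The following fact is classical (see \cite{KG}, or the Appendix).

\begin{lemma}\label{conv}
The convolution of two log-concave functions, if everywhere finite, is log-concave. In particular, sums of independent log-concave variables are log-concave.
\end{lemma}

The equivalence of ensembles will be read off from the next theorem.

\begin{theorem}\label{ratio} {\bf (Ratio estimate)}
Let $T$ and $U$ be independent log-concave variables. Assume that $S=T+U$ has integer mean $M$ and standard deviation $b>1$. For $n\in\Z$, set
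\[
R(n)=\frac{\P(T=M-n)}{\P(S=M)}\qquad\text{and}\qquad \varepsilon(n)=\frac{4\,\E|U-n|}{b-1}.
\]
Then $R(n)\ge1-\varepsilon(n)$. If $\varepsilon(n)\le1/4$, then also $R(n)\le1+2\varepsilon(n)$.
\end{theorem}

Note that $\P(S=M)>0$, since the support of $S$ is an interval. The proof uses two lemmas. The first one is the main step.

\begin{lemma}\label{flat}
Let $T$ have log-concave mass function $q$, and define
\[
G(k)=\E(T-k)^+,\qquad H(k)=\E(k-T)^+\qquad(k\in\Z).
\]
If $k\in\Z$ and $\delta>0$ satisfy $G(k)\ge\delta$ and $H(k)\ge\delta$, then $q(k)>0$ and
\[
\left|\frac{q(l)}{q(k)}-1\right|\le\frac{|l-k|}{\delta}\qquad\text{for all } l\in\Z .
\]
\end{lemma}

\begin{proof}
The support of $q$ is an interval with points on both sides of $k$, so $q(k)>0$. For $l\ge k$ and $h\ge0$, inequality \eqref{LC} gives
\[
q(k)\,q(l+h)\le q(l)\,q(k+h)\qquad\text{and}\qquad q(l)\,q(k-h)\le q(k)\,q(l-h).
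\]
Multiplying by $h$ and summing over $h\ge0$, we get
\[
\frac{G(l)}{G(k)}\le\frac{q(l)}{q(k)}\le\frac{H(l)}{H(k)} .
\]
For $l\le k$, all these inequalities are reversed. Since $G$ and $H$ are $1$-Lipschitz, the two outer ratios are in either case within $|l-k|/\delta$ of $1$.
\end{proof}

The second lemma is an instance of the known comparability of moments of log-concave distributions; see \cite[Section 7.3]{SS}, and \cite[Lemma 2.1]{Pi} for the continuous analogue.

\begin{lemma}\label{scale}
Let $X$ be log-concave with mean $0$ and standard deviation $b$, and let $d=\E X^+=\E X^-$. Then $b\le4d+1$.
\end{lemma}

\begin{proof}
Assume $d>0$, since otherwise $X=0$, and let $h=\lceil2d\rceil$. The function $F(l)=\E(X-l)^+$ is the convolution of the mass function of $X$ with the log-concave function $i\mapsto(-i)^+$, so it is log-concave. Hence
\[
F(-h)\,F(l+h)\le F(0)\,F(l)\qquad\text{for } l\ge0 .
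\]
Here $F(0)=d$ and $F(-h)\ge\E(X+h)\ge2d$, so that $F(l+h)\le F(l)/2$. As $F\le d$ on $\{0,\dots,h-1\}$, it follows that
\[
\E\big[(X^+)^2\big]\le\E\big[X^+(X^++1)\big]=2\sum_{l\ge0}F(l)\le4hd\le8d^2+4d .
\]
Adding the same bound for $-X$ gives $b^2\le16d^2+8d\le(4d+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
We may assume that $\varepsilon=\varepsilon(n)<1$. Let $d=\E(S-M)^+=\E(M-S)^+$. By Lemma \ref{scale}, $d\ge(b-1)/4>0$, so $\E|U-n|\le\varepsilon d$. Take $k=M-n$. Since
\[
T-k=(S-M)-(U-n),
\]
both $G(k)$ and $H(k)$ are at least $d-\E|U-n|\ge(1-\varepsilon)d$. Now $\P(S=M)=\E\,q(M-U)$ by independence. Applying Lemma \ref{flat} with $l=M-U$ and taking expectations,
\[
\left|\frac1{R(n)}-1\right|\le\frac{\E|U-n|}{(1-\varepsilon)d}\le\frac{\varepsilon}{1-\varepsilon}.
\]
Thus $R(n)\ge1-\varepsilon$ and, if $\varepsilon\le1/4$, $R(n)\le(1-\varepsilon)/(1-2\varepsilon)\le1+2\varepsilon$.
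\end{proof}

\section{Generalized closed Jackson networks}\label{sec3}

The setting is that of \cite[Section 3]{FT}. There are $N$ nodes and $M\ge1$ customers. Node $j$ has capacity $c_j\in\N\cup\{\infty\}$, and releases customers at rate $g_j(k)$ when it holds $k$ of them, where $g_j(0)=0$ and $g_j(k)>0$ for $k\ge1$. The state space, assumed nonempty, is
\[
\mathcal S_M=\{n\in\N^N:\ n_1+\dots+n_N=M,\ \ n_j\le c_j\text{ for all } j\}.
\]
For each $m\in\mathcal S_{M-1}$, a stochastic matrix $P(m)=(p_{ij}(m))$ is given on the set $A(m)=\{j: m_j<c_j\}$. With $e_i$ the $i$th unit vector, the transitions are
\[
m+e_i\longrightarrow m+e_j\quad\text{at rate}\quad g_i(m_i+1)\,p_{ij}(m)\qquad(i,j\in A(m)).
\]
It is assumed that one positive vector $\theta$ satisfies
\begin{equation}\label{traffic}
\sum_{i\in A(m)}\theta_i\,p_{ij}(m)=\theta_j\qquad\text{for all } m\in\mathcal S_{M-1}\text{ and } j\in A(m).
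\end{equation}

Given an irreducible routing matrix $P$ with invariant vector $\theta$, this scheme includes the following models.
\begin{itemize}
\item \emph{Infinite capacities:} $P(m)=P$.
\item \emph{Blocking}, for reversible $P$: moves out of $A(m)$ are cancelled, which preserves detailed balance.
\item \emph{Blocking and rerouting} \cite{EF}: $P(m)$ is the transition matrix of the $P$-chain observed at its visits to $A(m)$.
\end{itemize}

In all cases, the product measure
\[
w(n)=\prod_{j=1}^N\frac{\theta_j^{\,n_j}}{g_j(1)\cdots g_j(n_j)}
\]
is invariant on $\mathcal S_M$ (\cite[Theorem 3.2]{FT}). Indeed, $w(m+e_i)\,g_i(m_i+1)=\theta_i\,w(m)$. So by \eqref{traffic} the flow into state $n$, loops included, is $\sum_{j:\,n_j>0}\theta_j\,w(n-e_j)=w(n)\sum_jg_j(n_j)$, which is the flow out of $n$. As in \cite{FT}, the stationary state is the random vector $(\xi_1,\dots,\xi_N)$ whose distribution is proportional to $w$ on $\mathcal S_M$.

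\section{Equivalence of ensembles for generalized Jackson networks}\label{sec4}

The \emph{free variables} $\eta_1,\dots,\eta_N$ are independent, with
\[
\P(\eta_j=k)\ \text{ proportional to }\ \frac{(\gamma\theta_j)^k}{g_j(1)\cdots g_j(k)}\qquad(k\in\N,\ k\le c_j).
\]
The parameter $\gamma>0$ is chosen so that these weights are summable and $S=\eta_1+\dots+\eta_N$ has mean $M$. Such a $\gamma$ exists in the two classes of networks below. It is unique, because $\gamma\mapsto\E S$ has derivative $\operatorname{Var}(S)/\gamma>0$. We write $b^2=\operatorname{Var}(S)$.

Since $\gamma^{n_1+\dots+n_N}$ is constant on $\mathcal S_M$, the vector $\xi$ is distributed as $\eta$ conditioned on $S=M$. For $K\le N$, put $U=\eta_1+\dots+\eta_K$ and $T=S-U$. By independence, with $R$ as in Theorem \ref{ratio},
\begin{equation}\label{key}
\P(\xi_1=n_1,\dots,\xi_K=n_K)=R(n_1+\dots+n_K)\prod_{j=1}^K\P(\eta_j=n_j).
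\end{equation}

Consider now a sequence of networks indexed by $N$. This index is added to all parameters and variables, while $K\ge1$ is fixed.

\begin{prop}\label{general}
Assume that all the functions $g_{j,N}$ are nondecreasing, that $b_N\to\infty$, and that $\sum_{j=1}^K\E\,\eta_{j,N}=o(b_N)$. Then for every $(n_1,\dots,n_K)\in\N^K$, as $N\to\infty$,
\begin{equation}\label{equivalence}
\P(\xi_{1,N}=n_1,\dots,\xi_{K,N}=n_K)=(1+o(1))\prod_{j=1}^K\P(\eta_{j,N}=n_j).
\end{equation}
\end{prop}

\begin{proof}
Omit the index $N$. For $0\le k<c_j$, the ratio $\P(\eta_j=k+1)/\P(\eta_j=k)=\gamma\theta_j/g_j(k+1)$ is nonincreasing in $k$. So the $\eta_j$ are log-concave, and so are $T$ and $U$. For $n=n_1+\dots+n_K$, we have $\varepsilon(n)\le4(n+\E U)/(b-1)\to0$. Theorem \ref{ratio} gives $R(n)\to1$ in \eqref{key}.
\end{proof}

Relation \eqref{equivalence} says that the ratio of the two probabilities tends to $1$, which is the formulation of \cite{FT}. If some $n_j$ exceeds the capacity of node $j$, both probabilities vanish.

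\smallskip
From now on, the nodes are divided into a nonempty set $\mathcal J_1^N$ of single server nodes, with $g_{j,N}(k)=\mu_{j,N}{\bf 1}_{k>0}$, and a set $\mathcal J_2^N$ of infinite server, infinite capacity nodes, with $g_{j,N}(k)=\mu_{j,N}\,k$. Both kinds of rates are nondecreasing. Setting $r_{j,N}=\theta_{j,N}/\mu_{j,N}$, the variable $\eta_{j,N}$ is
\begin{itemize}
\item geometric with parameter $\gamma_Nr_{j,N}$, truncated at $c_{j,N}$ if this is finite, for $j\in\mathcal J_1^N$;
\item Poisson with mean $\gamma_Nr_{j,N}$, for $j\in\mathcal J_2^N$.
\end{itemize}

\subsection{Networks with infinite capacity nodes.}

Suppose that all capacities are infinite. The mean of $S$ increases continuously from $0$ to $\infty$ as $\gamma$ goes from $0$ to $1/\max_{j\in\mathcal J_1^N}r_{j,N}$, so $\gamma_N$ exists.

\begin{theorem}[Fricker and Tibi]\label{network1}
Relation \eqref{equivalence} holds for every $(n_1,\dots,n_K)\in\N^K$, provided that
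\begin{enumerate}
\item $\limsup_{N\to\infty}\ \gamma_N\max_{j\in\mathcal J_1^N}r_{j,N}<1$,
\item $b_N\to\infty$,
\item $b_N^{-1}\sum_{j\in\mathcal J_2^N,\ j\le K}\gamma_Nr_{j,N}\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (1), the means $\gamma_Nr_{j,N}/(1-\gamma_Nr_{j,N})$ of the geometric variables are uniformly bounded. Their contribution to $\sum_{j\le K}\E\,\eta_{j,N}$ is thus $o(b_N)$, by (2). So is that of the Poisson variables, by (3). Proposition \ref{general} applies.
\end{proof}

\subsection{Networks with both finite and infinite capacity nodes.}\label{finite}

Suppose now that $c_{j,N}<\infty$ for $j\in\mathcal J_1^N$ and that $\mathcal J_2^N\ne\emptyset$. Any of the dynamics of Section \ref{sec3} is allowed. The mean of $S$ increases continuously from $0$ to $\infty$ as $\gamma$ does, so $\gamma_N$ again exists.

\begin{theorem}[Fricker and Tibi]\label{network2}
Relation \eqref{equivalence} holds for every $(n_1,\dots,n_K)\in\N^K$, provided that
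\begin{enumerate}
\item the capacities $c_{j,N}$, for $N\ge1$ and $j\in\mathcal J_1^N$, are bounded by a constant $C$,
\item $b_N\to\infty$,
\item $b_N^{-1}\sum_{j\in\mathcal J_2^N,\ j\le K}\gamma_Nr_{j,N}\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\sum_{j\le K}\E\,\eta_{j,N}\le KC+o(b_N)=o(b_N)$, and Proposition \ref{general} applies.
\end{proof}

\begin{rem}
(i) In both theorems, condition (1) has been used only for the $K$ observed nodes. The sum $S$ need not be asymptotically Gaussian.

(ii) For a single network with nondecreasing rates and $b>1$, and any $K\le N$, the total variation distance between $(\xi_1,\dots,\xi_K)$ and $(\eta_1,\dots,\eta_K)$ equals $\E(1-R(U))^+$, by \eqref{key}. If $U'$ is an independent copy of $U$, Theorem \ref{ratio} bounds it by
\[
\frac{4\,\E|U-U'|}{b-1}\le\frac{4\sqrt{2\operatorname{Var}(U)}}{b-1}.
\]
This rate is not always optimal: for regular i.i.d.\ variables it is of order $\sqrt{K/N}$, whereas Diaconis and Freedman \cite{DF} obtain $K/N$.
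\end{rem}

\section{Application to bike-sharing systems}\label{sec5}

Consider one network as in Section \ref{finite}, and omit the index $N$. In the bike-sharing model of \cite[Section 5.2]{FT}, $\mathcal J_1$ is the set of stations, $\mathcal J_2$ is the set of routes $[ij]$ between stations, and $\sum_i\theta_{[ij]}=\theta_j$. Users meet an empty or a full station at total rate
\[
\tau=\sum_{j\in\mathcal J_1}\mu_j\,\P(\xi_j=0)+\sum_{[ij]\in\mathcal J_2}\mu_{[ij]}\,\E\big(\xi_{[ij]}{\bf 1}_{\xi_j=c_j}\big).
\]
Replacing $\xi$ by $\eta$ gives the approximation proposed in \cite{FT},
\[
\tau^*=\sum_{j\in\mathcal J_1}\mu_j\,\frac{1+(\gamma r_j)^{c_j+1}}{\sum_{k=0}^{c_j}(\gamma r_j)^k}.
\]
Its accuracy can be quantified, whatever the loads of the routes.

\begin{cor}
If $c_j\le C$ for all $j\in\mathcal J_1$ and $b\ge16C+17$, then
\[
\left|\frac{\tau}{\tau^*}-1\right|\le\frac{8(C+1)}{b-1}.
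\]
\end{cor}

\begin{proof}
Fix a station $j$, and take $U=\eta_j$ and $T=S-\eta_j$. Then $\P(\xi_j=0)=\P(\eta_j=0)R(0)$. A Poisson variable $Y$ satisfies $\E[Yf(Y)]=\E Y\cdot\E f(Y+1)$ for $f\ge0$, so
\[
\E\big(\xi_{[ij]}{\bf 1}_{\xi_j=c_j}\big)
=\P(\eta_j=c_j)\,\frac{\E\big(\eta_{[ij]}{\bf 1}_{T=M-c_j}\big)}{\P(S=M)}
=\E\big(\eta_{[ij]}{\bf 1}_{\eta_j=c_j}\big)\,R(c_j+1).
\]
Both $\varepsilon(0)$ and $\varepsilon(c_j+1)$ are at most $4(C+1)/(b-1)\le1/4$. Apply Theorem \ref{ratio} to each term of $\tau$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{conv}]
This is the usual Cauchy--Binet argument. Let $f$ and $g$ be log-concave, with $v=f*g$ finite, and let $k\le l$ and $h\ge0$. Expand $v(x)=\sum_if(i)g(x-i)$ and $v(x+h)=\sum_if(i+h)g(x-i)$ at $x=k$ and $x=l$. Grouping the terms $(i,j)$ and $(j,i)$ gives
\begin{multline*}
v(k+h)v(l)-v(k)v(l+h)\\
=\sum_{i<j}\big[f(i+h)f(j)-f(i)f(j+h)\big]\big[g(k-i)g(l-j)-g(k-j)g(l-i)\big].
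\end{multline*}
The first bracket is nonnegative by \eqref{LC} for $f$. The second is nonnegative by \eqref{LC} for $g$, applied at the points $k-j\le l-j$ with shift $j-i$. So $v$ satisfies \eqref{LC}.
\end{proof}

\end{document}
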